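\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the vanishing shear viscosity limit\\
for plane magnetohydrodynamic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Zhou, Qin and Qu on plane
magnetohydrodynamic flows with large data: global existence of strong
solutions, estimates uniform in the shear viscosity $\mu$, and convergence
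at the rate $\mu^{1/4}$ as $\mu\to0$. The heat conductivity need only satisfy
$\kappa(\rho,\theta)\ge\kappa_1\theta^q$ with $q>0$. The main step is one
$L^2$ estimate for the gradient of the transverse velocity, with a
$\mu$-dependent weight whose reciprocal is uniformly integrable. It replaces
the separate $BV$, weighted and boundary layer estimates of the earlier
proofs. No parabolic $L^p$ theory is used, and the assumption
$u_0\in W^{2,m}$ is removed.
\end{abstract}

\section{Introduction}

A conducting gas whose state depends on one space variable, placed in a
constant longitudinal magnetic field, obeys the plane magnetohydrodynamic
(MHD) system
\begin{equation}\label{mhd}
\begin{split}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\big(\rho u^2+p+\tfrac12|\bb|^2\big)_x=\lambda u_{xx},\\
&(\rho\w)_t+(\rho u\w-\bb)_x=\mu\w_{xx},\\
&\bb_t+(u\bb-\w)_x=\nu\bb_{xx},\\
&(\rho\theta)_t+(\rho u\theta)_x-(\kappa\theta_x)_x+pu_x
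=\cQ:=\lambda u_x^2+\mu|\w_x|^2+\nu|\bb_x|^2 .
\end{split}
\end{equation}
The unknowns are the density $\rho$, the longitudinal velocity $u$, the
transverse velocity $\w\in\mathbb R^2$, the transverse magnetic field
$\bb\in\mathbb R^2$ and the temperature $\theta$. The pressure is
$p=\gamma\rho\theta$, and $\gamma,\lambda,\mu,\nu$ are positive constants.
We work in $Q_T=\Omega\times(0,T)$, $\Omega=(0,1)$, with $T>0$ arbitrary and
\begin{equation}\label{ibc}
\begin{split}
&(\rho,u,\w,\bb,\theta)|_{t=0}=(\rho_0,u_0,\w_0,\bb_0,\theta_0),\qquad
(u,\bb,\theta_x)|_{x=0,1}=0,\\
&\w(0,t)=\w^-(t),\qquad \w(1,t)=\w^+(t).
\end{split}
\end{equation}
The heat conductivity $\kappa=\kappa(\rho,\theta)$ is of class $C^2$ on
$(0,\infty)^2$, and
\begin{equation}\label{kappa}
\kappa(\rho,\theta)\ge\kappa_1\theta^q\quad\text{for some }\kappa_1>0,\ q>0 .
\end{equation}

The large data theory goes back to Kazhikhov and Shelukhin \cite{KS}, who
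treated the Navier--Stokes equations. For \eqref{mhd} with $\kappa$
comparable to $1+\theta^q$, global solutions were found by Chen and Wang
\cite{CW} for $q\ge2$, by Fan, Jiang and Nakamura \cite{FJN} for $q\ge1$,
and by Fan, Huang and Li \cite{FHL} for $q>0$. The limit $\mu\to0$ for weak
solutions is studied in \cite{FJN}. Constant coefficients are considered by
Qin, Yang, Yao and Zhou \cite{Q13} and by Ye and Zhang \cite{YZ}. For the
boundary layers created by vanishing shear viscosity in cylindrically
symmetric flows, see Frid and Shelukhin \cite{FS} and Jiang and Zhang
\cite{JZ}.

Zhou, Qin and Qu \cite{ZQQ} assumed only $\kappa\ge\kappa_1(1+\theta^q)$ and
obtained uniform estimates for strong solutions, the convergence rate and a
boundary layer thickness. Qin, Yang, Yao and Zhou \cite{Q18} followed the
same scheme under \eqref{kappa} and improved the boundary layer result. Both
papers start from a bound for $u_{xx}$ given by parabolic $L^p$ theory, and
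for this they require $u_0\in W^{2,m}$ with $m>1$. Our purpose is to prove
the theorems of \cite{ZQQ} by a more direct argument.

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\Omega)$
and $L^\infty(\Omega)$, and $L^r_tB$ for $L^r(0,T;B)$. The unmarked
integrals $\int$ and $\iint$ are over $\Omega$ and $Q_T$. We set
$\omega(x)=\min\{x,1-x\}$ and $\Omega_\delta=(\delta,1-\delta)$.
The data satisfy
\begin{equation}\label{data}
\begin{split}
&\rho_0,\w_0,\theta_0\in H^1,\qquad u_0,\bb_0\in H^1_0,\qquad
\min\rho_0>0,\qquad\min\theta_0>0,\\
&\w^\pm\in C^1([0,T]),\qquad \w_0(0)=\w^-(0),\qquad\w_0(1)=\w^+(0).
\end{split}
\end{equation}
A \emph{strong solution} has $\rho,\theta>0$ on $\overline Q_T$,
$\rho\in L^\infty_tH^1$, $\rho_t\in L^2(Q_T)$ and
$(u,\w,\bb,\theta)\in H^1(0,T;L^2)\cap L^2_tH^2$.

The \emph{limit problem} consists of \eqref{mhd} with $\mu=0$, holding
almost everywhere, and the first line of \eqref{ibc}. As in \cite{ZQQ}, its
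solutions are sought in the class
\[
\mathbb F:\left\{
\begin{aligned}
&\bar\rho,\bar\theta>0,\quad
(\bar\rho^{\pm1},\bar u,\bar\w,\bar\bb,\bar\theta^{\pm1})\in L^\infty(Q_T),
\quad\bar\w\in L^\infty_tW^{1,1}\cap BV(Q_T),\\
&(\bar\rho_t,\bar\rho_x,\bar u_x,\bar\bb_x,\bar\theta_x,
\sqrt\omega\,\bar\w_x)\in L^\infty_tL^2,\quad
(\bar u_x,\bar\bb_x,\bar\theta_x)\in L^2_tL^\infty,\\
&\big(\bar u_t,\bar\w_t,\bar\bb_t,\bar\theta_t,\bar u_{xx},\bar\theta_{xx},
\sqrt{|\bar u|}\,\bar\w_x,\sqrt\omega\,\bar\bb_{xx}\big)\in L^2(Q_T).
\end{aligned}\right.
\]
In this class the condition $\bar\theta_x|_{x=0,1}=0$ is equivalent to the
weak form of the temperature equation used in \cite{ZQQ}.

\begin{theorem}\label{main}
Assume \eqref{kappa} and \eqref{data}, and fix any $\mu_0>0$.

{\rm(i)} For each $\mu>0$, problem \eqref{mhd}--\eqref{ibc} has exactly one
strong solution. With $C$ independent of $\mu\in(0,\mu_0]$,
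\begin{equation}\label{est}
\begin{split}
&C^{-1}\le\rho,\theta\le C,\qquad\|(u,\w,\bb)\|_{L^\infty(Q_T)}\le C,\\
&\|(\rho_t,\rho_x,u_x,\bb_x,\theta_x)\|_{L^\infty_tL^2}
+\|(u_t,\w_t,\bb_t,\theta_t,u_{xx},\theta_{xx})\|_{L^2(Q_T)}\le C,\\
&\|\w_x\|_{L^\infty_tL^1}+\mu^{1/4}\|\w_x\|_{L^\infty_tL^2}
+\mu^{3/4}\|\w_{xx}\|_{L^2(Q_T)}\le C,\\
&\|\sqrt\omega\,\w_x\|_{L^\infty_tL^2}
+\big\|\big(\sqrt{|u|}\,\w_x,\sqrt\omega\,\bb_{xx}\big)\big\|_{L^2(Q_T)}\le C.
\end{split}
\end{equation}

{\rm(ii)} The limit problem has a solution
$(\bar\rho,\bar u,\bar\w,\bar\bb,\bar\theta)\in\mathbb F$, with moreover
$\bar\w_x\in L^\infty_tL^2$ and $\bar\bb_{xx}\in L^2(Q_T)$, such that the
following holds. As $\mu\to0$, we have $\sqrt\mu\|\w_x\|_{L^4(Q_T)}\to0$,
and each quantity below converges to its barred counterpart:
\begin{itemize}
\item $(\rho,u,\bb,\theta)$ in $C^\alpha(\overline Q_T)$, and $\w$ in
$C^\alpha(\overline\Omega_\delta\times[0,T])$;
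\item $(u_x,\bb_x,\theta_x)$ in $L^s(Q_T)$, and $\w$ in $L^r(Q_T)$;
\item $(\rho_t,\rho_x)$ weakly-$*$ in $L^\infty_tL^2$, and $\w_x$
weakly-$*$ in $L^\infty_tL^2(\Omega_\delta)$;
\item $(u_t,\w_t,\bb_t,\theta_t,u_{xx},\theta_{xx})$ weakly in $L^2(Q_T)$,
and $\bb_{xx}$ weakly in $L^2_tL^2(\Omega_\delta)$.
\end{itemize}
Here $0<\alpha<1/4$, $0<\delta<1/2$, $1\le s<6$ and $1\le r<\infty$.

{\rm(iii)} Every solution of the limit problem in $\mathbb F$ satisfies
\[
\|(\rho-\bar\rho,u-\bar u,\w-\bar\w,\bb-\bar\bb,\theta-\bar\theta)\|_{L^\infty_tL^2}
+\|(u-\bar u,\bb-\bar\bb,\theta-\bar\theta)_x\|_{L^2(Q_T)}\le C\mu^{1/4}.
\]
In particular there is only one such solution.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{ZQQ}. The extra regularity of $\bar\w$ and
$\bar\bb$, the range $4\le s<6$ for $\bb_x$ and the weaker assumption on
$u_0$ come from the proof at no cost. An upper bound on $\mu$ is implicit in
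\cite{ZQQ}, as the third line of \eqref{est} at $t=0$ shows.
\end{remark}

After the classical bounds on the density, the proof rests on four
observations.

First, the dissipation $D=\int\cQ$ is integrable in time and satisfies, up
to lower order terms, $D'\le CD^2$. So a single Gronwall argument gives all
first order estimates (Lemma \ref{first}). This replaces Lemmas 2.3 and
2.5--2.10 of \cite{ZQQ}.

Second, and this is the main point, we estimate $\int\psi|\w_x|^2$ with
\begin{equation}\label{weight}
\frac1\psi=1+\frac{\sqrt\mu}{(\sqrt\mu+\omega)^2}.
\end{equation}
This weight is small enough at the walls to absorb the boundary terms. It
dominates $\sqrt\mu+\omega$ up to a constant, and $\int1/\psi\le3$. Hence one
$L^2$ estimate (Lemma \ref{key}) gives the last two lines of \eqref{est},
including the $L^1$ bound. This replaces Lemmas 2.11--2.13 of \cite{ZQQ}.

Third, the same estimate puts $\cQ$ in $L^1_tL^\infty$. The upper bound on
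$\theta$ then follows from the maximum principle, in place of the $BV$
estimate of \cite[Lemma 2.14]{ZQQ}.

Fourth, one stability estimate shows that the viscous solutions form a
Cauchy family. It gives the limit, its uniqueness and the rate together.

The other ingredients are known. The identity for $\log\rho$ is that of
\cite{KS}, and the estimate of $\rho_x$ goes back to Kanel' \cite{Ka}. For the
multiplier $\theta^{-\beta}$ and the equation for $1/\theta$, see
\cite{FHL,Q13}. Material derivatives and effective fluxes were used by Hoff
\cite{H}, and for the present system in \cite{YZ}. We claim no novelty for the
flux $\nu\bb_x+\w$, which is implicit in \cite[Lemmas 2.11, 2.12]{ZQQ}; see
\cite{LL} for a related one. From \cite{ZQQ} we borrow the integration by
parts in time behind \eqref{bid}, the heat flux estimate in Lemma \ref{temp},
and the scheme of Lemma \ref{stab}. All these steps are proved below.

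The weight \eqref{weight} also describes the boundary layer. We recall the
following notion from \cite{FS,ZQQ}.

\begin{definition}
A function $\delta(\mu)$, decreasing to $0$ as $\mu\downarrow0$, is a
BL-thickness if the difference between the viscous solution and the limit
solution tends to $0$ in $L^\infty(\Omega_{\delta(\mu)}\times(0,T))$, while its
norm in $L^\infty(Q_T)$ has a positive lower limit.
\end{definition}

\begin{theorem}\label{layer}
Assume \eqref{kappa} and \eqref{data}, and let $0<\mu\le\mu_0$.

{\rm(i)} If $(\bar\w(0,\cdot),\bar\w(1,\cdot))\not\equiv(\w^-,\w^+)$, then
every $\delta(\mu)\downarrow0$ with $\sqrt\mu/\delta(\mu)\to0$ is a
BL-thickness. This includes $\mu^\alpha$ for $0<\alpha<1/2$.

{\rm(ii)} If $\w_0=\bb_0=0$, then $\bar\w=\bar\bb=0$, so {\rm(i)} applies
whenever $(\w^-,\w^+)\not\equiv0$. For $n\ge2$ and $0<\delta<1/2$,
\[
\|\w_x\|^2_{L^\infty_tL^2(\Omega_\delta)}
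\le C_n\big(\sqrt\mu+\mu^{(n-1)/2}\delta^{-n}\big),
\]
with $C_n$ independent of $\mu$ and $\delta$.
\end{theorem}

Since $\sqrt\mu\le\sqrt\mu/\delta$, this contains \cite[Theorem 1.3]{ZQQ}.
Part (i) is due to \cite{Q18}. Theorem \ref{main} is proved in Section 2 and
Theorem \ref{layer} in Section 3.

\section{The proof of Theorem \ref{main}}

We first recall the local theory, for fixed $\mu>0$. In the mass coordinate
$y=\int_0^x\rho$, which ranges over a fixed interval, put $v=1/\rho$ and
$V=(u,\w,\bb,\theta)$. The system becomes
\[
v=v_0+\int_0^tu_y\,ds,\qquad V_t-A(v,\theta)V_{yy}=F,
\]
where $A$ is diagonal with entries $\lambda/v$, $\mu/v$, $\nu/v^2$,
$\kappa/v$. Each term of $F$ is a $C^1$ function of $(v,V)$ times one of
$v_y$, $V_y$, $v_yV_y$, $V_yV_y$. Let $A_0=A(v_0,\theta_0)$, and let $X$ be
the space $H^1_tL^2\cap L^2_tH^2\cap L^\infty_tH^1$ over a time interval
$(0,\tau)$, $\tau\le\min\{1,T\}$.

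The decoupled linear equations $V_t-A_0V_{yy}=f$, with our initial and
boundary data, have a unique solution with
$\|V\|_X\le C_0(1+\|f\|_{L^2})$, where $C_0$ is independent of $\tau$.
(Subtract the linear interpolant of $\w^\pm$ and test with $V_{yy}$.) For
zero data the term $1$ is absent. By
$\|f\|_\infty^2\le C\|f\|\|f\|_{H^1}$,
\[
\|V-V(0)\|_{L^\infty}+\|V_y\|_{L^2_tL^\infty}+\|v-v_0\|_{L^\infty_tH^1}
\le C\tau^{1/4}\|V\|_X,
\]
and the same holds for differences. Consider the set
$\{V(0)=V_0,\ \|V\|_X\le R\}$. For small $\tau$, the functions $v$ and $\theta$
stay away from zero on it, and the map $V\mapsto(A-A_0)V_{yy}+F\in L^2$ has
size and Lipschitz constant $O(\tau^{1/4})$. The contraction principle, with any
$R\ge2C_0$, gives local existence and uniqueness. The existence time depends
only on $\mu$, the $C^1$ norms of $\w^\pm$, the $H^1$ norms of the initial
data and the lower bounds of $\rho_0,\theta_0$.

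It therefore suffices for (i) to prove \eqref{est} for a strong solution on
$[0,T']$, with constants independent of $T'\le T$. We write $T$ for $T'$.
The positive constants $c,C$ never depend on $\mu\in(0,\mu_0]$.

\subsection{A priori estimates independent of $\mu$}

Put $\dot f=f_t+uf_x$, so that $\frac d{dt}\int\rho f=\int\rho\dot f$, and let
\[
P=p+\tfrac12|\bb|^2,\qquad \G=\nu\bb_x+\w,\qquad S=\cQ-pu_x,\qquad
D=\int\cQ .
\]
Then $\dot\rho=-\rho u_x$, and the other equations read
\begin{equation}\label{sys}
\rho\dot u=\lambda u_{xx}-P_x,\quad
\rho\dot\w=\mu\w_{xx}+\bb_x,\quad
\dot\bb+u_x\bb=\G_x,\quad
\rho\dot\theta=(\kappa\theta_x)_x+S.
\end{equation}
We also set $\phi=(1-x)\w^-+x\w^+$ and $\W=\w-\phi$.

Two elementary facts will be used for $f\in H^1_tL^2\cap L^2_tH^2$.
If $f_x=0$ at the walls and $h\in L^1(0,T)$, then
\begin{equation}\label{mp}
\rho\dot f-(\kappa f_x)_x\le\rho h(t)\quad\Longrightarrow\quad
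f\le\max f(\cdot,0)+\int_0^th\,ds .
\end{equation}
To see this, test with the positive part of $f-\max f(\cdot,0)-\int_0^th$.
Next, if the boundary values of $f$ are $C^1$ in time and $\psi(x)$ is
Lipschitz, then
\begin{equation}\label{id}
-\int\dot f\cdot(\psi f_x)_x=\frac12\frac d{dt}\int\psi|f_x|^2
+\frac12\int(u_x\psi-u\psi')|f_x|^2-\big[\psi f_x\cdot f_t\big]_0^1 .
\end{equation}
This follows by integration by parts, after approximating $f$ minus the
linear interpolant of its boundary values by smooth functions vanishing at
the walls.

\begin{lemma}\label{energy}
We have $\int\big[\rho(\theta+u^2+|\w|^2)+|\bb|^2\big]\le C$, $\rho\le C$ and
$\theta\ge c$.
\end{lemma}

\begin{proof}
Test the equations \eqref{sys} with $u$, $\W$, $\bb$, $1$ and add. Since
$\int\w_x=\phi_x$ and the mass $\int\rho$ is constant, the energy
$E=\int\big[\rho(\theta+\frac12u^2+\frac12|\W|^2)+\frac12|\bb|^2\big]$
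satisfies
\[
E'=\mu|\phi_x|^2+\int\bb\cdot\phi_x-\int\rho(\phi_t+u\phi_x)\cdot\W\le C(1+E).
\]
This gives the first bound. Consequently
$\Phi(x,t)=\int_0^1\!\int_z^x(\rho u)(\xi,t)\,d\xi\,dz$ is bounded.
The momentum equation and $\int u_x=0$ give
$\dot\Phi=\lambda u_x-P+\int(P+\rho u^2)$. Hence
\begin{equation}\label{log}
(\partial_t+u\partial_x)(\lambda\log\rho+\Phi)=-P+\int(P+\rho u^2).
\end{equation}
The last integral lies in $[0,C]$, and $P\ge0$. Integrating along particle
paths, we get
\begin{equation}\label{rho}
-C-\int_0^t\|P\|_\infty\,ds\le\lambda\log\rho\le C.
\end{equation}
Finally, Young's inequality gives
\begin{equation}\label{S}
S\ge\tfrac12\cQ-p^2/(2\lambda).
\end{equation}
Thus $f=1/\theta$ satisfies
$\rho\dot f-(\kappa f_x)_x=-S\theta^{-2}-2\kappa\theta_x^2\theta^{-3}\le C\rho$,
and \eqref{mp} bounds $f$.
\end{proof}

\begin{lemma}\label{diss}
We have $\int_0^T(\|\theta\|_\infty+D)\,dt\le C$, $\rho\ge c$ and
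$\|\rho_x\|\le C$.
\end{lemma}

\begin{proof}
Let $\beta=\frac12\min\{q,1\}$ and $M=\int\theta^{\beta-1}\theta_x^2$. Testing
the temperature equation with the bounded function $1+\theta^{-\beta}$ gives
\[
\beta\int\kappa\theta^{-1-\beta}\theta_x^2+\int(1+\theta^{-\beta})S
=\frac d{dt}\int\rho\Big(\theta+\frac{\theta^{1-\beta}}{1-\beta}\Big).
\]
By \eqref{kappa} and Lemma \ref{energy}, we have
$\kappa\theta^{-1-\beta}\ge c\theta^{\beta-1}$ and
$\int p^2\le C\|\theta\|_\infty$. So \eqref{S} yields
\[
\int_0^T(M+D)\,dt\le C+C\int_0^T\|\theta\|_\infty\,dt .
\]
Since $\min_x\theta\le\int\rho\theta/\int\rho\le C$, integrating
$(\theta^{(1+\beta)/2})_x$ gives $\|\theta\|_\infty^{1+\beta}\le C+CM$.
By Young's inequality the last integral is absorbed. Hence $M$, $D$,
$\|\theta\|_\infty$ and $\|\theta_x\|\le\|\theta\|_\infty^{1-\beta}+M$ are
bounded in $L^1(0,T)$. As $\|\bb\|_\infty^2\le\|\bb_x\|^2\le CD$,
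\eqref{rho} gives $\rho\ge c$.

In the mass coordinate, $\partial_t+u\partial_x$ becomes $\partial_t$, and
$(\lambda\log\rho+\Phi)_y=\lambda\rho^{-2}\rho_x+u$. Integrate \eqref{log} in
time, differentiate in $y$ and take $L^2$ norms. This gives
$\|\rho_x(t)\|\le C+C\int_0^t\|P_x\|\,ds$. Since
\begin{equation}\label{Px}
\|P_x\|\le C\big(\|\theta\|_\infty\|\rho_x\|+\|\theta_x\|+D\big),
\end{equation}
Gronwall's inequality bounds $\|\rho_x\|$.
\end{proof}

From now on $\|(u,\w,\bb,\dot\phi)\|\le C$ and $\kappa\ge c$.

\begin{lemma}\label{first}
We have
\[
\sup_tD+\int_0^T\Big(\|(\dot u,\dot\w,\dot\bb,u_{xx},\theta_x,\G_x)\|^2
+\|(u_x,\theta)\|_\infty^2\Big)dt\le C.
\]
\end{lemma}

\begin{proof}
Test the first three equations of \eqref{sys} with $\dot u$, $\dot\W$,
$\dot\bb$, and use \eqref{id} with $\psi=1$. Because $\bb$ vanishes at the
walls, $\int\w_x\cdot\dot\bb=\int\dot\w\cdot\bb_x-\frac d{dt}\int\w\cdot\bb_x$.
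We obtain
\begin{align}
\frac\lambda2\frac d{dt}\|u_x\|^2+\int\rho\dot u^2
&=-\int\Big(\frac\lambda2u_x^3+P_x\dot u\Big),\notag\\
\frac\mu2\frac d{dt}\|\W_x\|^2+\int\rho|\dot\W|^2
&=\int\Big((\bb_x-\rho\dot\phi)\cdot\dot\W-\frac\mu2u_x|\W_x|^2\Big),\notag\\
\frac d{dt}\Big(\frac\nu2\|\bb_x\|^2+\int\w\cdot\bb_x\Big)+\|\dot\bb\|^2
&=\int\Big(\dot\w\cdot\bb_x-\frac\nu2u_x|\bb_x|^2-u_x\bb\cdot\dot\bb\Big).
\label{bid}
\end{align}
As $\|\w_x\|^2=\|\W_x\|^2+|\phi_x|^2$, the three terms that are cubic in
spatial derivatives are bounded together by $\|u_x\|_\infty D$. Also
$\|u_x\bb\|\le CD$. Since $u_x$ has mean zero and
$\|\theta\|_\infty\le C+\|\theta_x\|$, the momentum equation and \eqref{Px} give
\begin{equation}\label{ux}
\|u_x\|_\infty\le\|u_{xx}\|\le C(\|\dot u\|+\|P_x\|),\qquad
\|P_x\|\le C(1+\|\theta_x\|+D).
\end{equation}
Add the three identities and apply Young's inequality. With
$Y=\frac12(D-\mu|\phi_x|^2)+\int\w\cdot\bb_x$, we find
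\[
Y'+c\|(\dot u,\dot\w,\dot\bb)\|^2\le C\big(1+D^2+\|\theta_x\|^2\big).
\]
Testing the temperature equation with $\theta$ gives
\[
\frac d{dt}\int\rho\theta^2+c\|\theta_x\|^2
\le2\|\theta\|_\infty\int|S|\le C\|\theta\|_\infty\big(D+\|\theta\|^2\big).
\]
We have $|\int\w\cdot\bb_x|\le D/4+C$. So for a large constant $K$, the
quantity $\mathcal Y=Y+K(1+\int\rho\theta^2)$ is comparable to
$1+D+\|\theta\|^2$, and
\[
\mathcal Y'+c\|(\dot u,\dot\w,\dot\bb,\theta_x)\|^2
\le C\big(1+D+\|\theta\|_\infty\big)\mathcal Y .
\]
The coefficient is integrable by Lemma \ref{diss}, and Gronwall's inequality
applies. The remaining bounds follow from \eqref{ux} and
$\G_x=\dot\bb+u_x\bb$.
\end{proof}

We come to the main estimate. Let $\eps=\sqrt\mu$ and $\zeta=\eps+\omega$.
The weight \eqref{weight}, given by $1/\psi=1+\eps\zeta^{-2}$, satisfies
\begin{equation}\label{props}
\psi(0)=\psi(1)\le\eps,\qquad\eps\le C\psi,\qquad
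\zeta|\psi'|\le C\psi,\qquad\int\frac1\psi\le C.
\end{equation}
In addition $c\zeta\le\psi\le1$, because $\zeta/\psi=\zeta+\eps/\zeta\le C$.

\begin{lemma}\label{key}
We have $|\w|\le C$ and
\[
\sup_t\int\psi|\w_x|^2+\iint\psi\big(\mu|\w_{xx}|^2+|\bb_{xx}|^2\big)
+\int_0^T\|\cQ\|_\infty\,dt\le C.
\]
\end{lemma}

\begin{proof}
Put $Z=\int\psi|\w_x|^2$ and $R=\mu\int\psi|\w_{xx}|^2$. By the
Cauchy--Schwarz inequality and $\int1/\psi\le C$,
\begin{equation}\label{L1}
\int|\w_x|\le C\sqrt Z,\qquad\text{hence}\qquad\|\w\|_\infty\le C(1+\sqrt Z).
\end{equation}
Since $\nu\bb_x=\G-\w$ and $\|\G\|\le C$, and since $\eps\le C\psi$,
\begin{align}
\|\bb_x\|_\infty^2&\le C\big(1+\|\G_x\|^2+Z\big),\label{bx}\\
\mu\|\w_x\|_\infty^2&\le\mu\|\w_x\|^2+2\mu\int|\w_x||\w_{xx}|
\le C\big(Z+\sqrt{ZR}\big).\label{wx}
\end{align}
Multiply $\dot\w=(\mu\w_{xx}+\bb_x)/\rho$ by $-(\psi\w_x)_x$. Using \eqref{id}
and integrating the term with $\bb_x$ by parts, we get
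\begin{align*}
\frac12Z'+\mu\int\frac\psi\rho|\w_{xx}|^2
={}&\frac12\int(u\psi'-u_x\psi)|\w_x|^2-\mu\int\frac{\psi'}\rho\w_x\cdot\w_{xx}\\
&+\int\psi\Big(\frac{\bb_x}\rho\Big)_x\cdot\w_x
+\Big[\psi\w_x\cdot\Big(\w_t-\frac{\bb_x}\rho\Big)\Big]_0^1
=:I_1+I_2+I_3+I_4 .
\end{align*}
From $|u|\le\omega\|u_x\|_\infty$ and $(\eps+\omega)|\psi'|\le C\psi$,
\[
I_1\le C\|u_x\|_\infty Z,\qquad I_2\le C\sqrt{ZR}.
\]
From $\nu\bb_{xx}=\G_x-\w_x$ and $\|\rho_x\|\le C$,
\[
I_3\le C\Big(Z+\int\psi|\G_x|^2+\|\sqrt\psi\,\bb_x\|_\infty^2\Big).
\]
At the walls $\psi\le\eps$ and $\w_t=(\w^\pm)'$, so
\[
I_4\le C\eps\|\w_x\|_\infty(1+\|\bb_x\|_\infty)
\le\mu\|\w_x\|_\infty^2+C\big(1+\|\bb_x\|_\infty^2\big).
\]
Insert \eqref{bx} and \eqref{wx}, and apply Young's inequality to
$\sqrt{ZR}$. The result is
\begin{equation}\label{Z}
Z'+cR\le C(1+\|u_x\|_\infty)Z
+C\Big(1+\|\G_x\|^2+\int\psi|\G_x|^2+\|\sqrt\psi\,\bb_x\|_\infty^2\Big).
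\end{equation}
So far only the properties \eqref{props} of $\psi$ have been used.

As $\psi\le1$, we have $Z(0)\le C$, and by \eqref{bx} the last bracket is at
most $C(1+\|\G_x\|^2+Z)$. Lemma \ref{first} and Gronwall's inequality give
$\sup_tZ+\int_0^TR\,dt\le C$. The other assertions follow from
\eqref{L1}--\eqref{wx}, Lemma \ref{first} and $\nu\bb_{xx}=\G_x-\w_x$.
\end{proof}

The last two lines of \eqref{est} now follow from \eqref{L1},
$\psi\ge c(\sqrt\mu+\omega)$ and $|u|\le\omega\|u_x\|_\infty$.
Lemma \ref{first} bounds $u$ and $\bb$ in $L^\infty_tH^1$. It follows that
$\rho_t=-(\rho u)_x$ is bounded in $L^\infty_tL^2$, and that $f_t=\dot f-uf_x$
is bounded in $L^2(Q_T)$ for $f=u,\w,\bb$. We also record
\begin{equation}\label{small}
\mu^2\iint\big(|\w_{xx}|^2+|\w_x|^4\big)
\le C\sqrt\mu+\sup_t\big(\mu\|\w_x\|^2\big)\int_0^T\|\cQ\|_\infty\,dt
\le C\sqrt\mu .
\end{equation}
Only the temperature remains.

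\begin{lemma}\label{temp}
We have $\theta\le C$ and
$\sup_t\|\theta_x\|^2+\iint(\theta_t^2+\theta_{xx}^2)\le C$.
\end{lemma}

\begin{proof}
By Lemmas \ref{first} and \ref{key},
$\|S\|_\infty\le C(\|\cQ\|_\infty+\|\theta\|_\infty^2)$ is bounded in
$L^1(0,T)$. So \eqref{mp} gives $\theta\le C$. Now $(\rho,\theta)$ lies in a
fixed compact subset of $(0,\infty)^2$, so $\kappa,\kappa_\rho,\kappa_\theta$
are bounded. Moreover $\|S\|^2\le C(1+\|\cQ\|_\infty)D$ is bounded in $L^1(0,T)$.

The heat flux $J=\kappa\theta_x$ belongs to $L^2_tH^1_0$, and
\[
\theta_t=\frac{J_x+S}\rho-\frac{uJ}\kappa,\qquad
J_t=(\kappa\theta_t)_x+\kappa_\rho(\rho_t\theta_x-\rho_x\theta_t).
\]
The second identity is the chain rule for smooth $\rho,\theta$, and holds in
distributions by approximation in $H^1(Q_T)\cap C(\overline Q_T)$. It shows
that $J_t\in L^2_tH^{-1}$, so we may test it with $J$. Using the first
identity and $\|(\rho_t,\rho_x)\|\le C$, we find
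\[
\frac d{dt}\|J\|^2+c\|J_x\|^2
\le C\|J_x\|\big(\|S\|+\|J\|\big)+C\|J\|_\infty\big(\|J_x\|+\|S\|+\|J\|\big).
\]
Since $\|J\|_\infty^2\le2\|J\|\|J_x\|$, Young's and Gronwall's inequalities
bound $J$ in $L^\infty_tL^2\cap L^2_tH^1$. This bounds $\theta_x$ and
$\theta_t$. Finally,
$\kappa\theta_{xx}=J_x-(\kappa_\rho\rho_x+\kappa_\theta\theta_x)\theta_x$ gives
$\|\theta_{xx}\|\le C\|J_x\|$.
\end{proof}

This proves \eqref{est}, and with it Theorem \ref{main}(i).

\subsection{Proof of Theorem \ref{main}(ii)}

Let $U=(\rho,u,\w,\bb,\theta)$ be the solution with viscosity $\mu$.

\begin{lemma}\label{stab}
Let $\bar U$ be either the solution with viscosity $\bar\mu\in(0,\mu_0]$, or
a solution of the limit problem in $\mathbb F$, in which case we put
$\bar\mu=0$. Write $\tilde f=f-\bar f$. Then
\[
\sup_t\|\tilde U\|^2+\iint\big(\tilde u_x^2+|\tilde\bb_x|^2+\tilde\theta_x^2\big)
\le C\big(\sqrt\mu+\sqrt{\bar\mu}\big).
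\]
The constant is independent of $\mu$ and of $\bar\mu>0$. If $\bar\mu=0$, it
depends on the bounds of $\bar U$ in $\mathbb F$.
\end{lemma}

\begin{proof}
The dot still denotes $\partial_t+u\partial_x$. Put $\mathbf f=\mu\w_{xx}$
and $g=\mu|\w_x|^2$. Define $\bar{\mathbf f},\bar g$ in the same way, with
value zero if $\bar\mu=0$. Subtracting the two systems gives
\begin{align*}
&\tilde\rho_t+(u\tilde\rho)_x=-\bar\rho\tilde u_x-\bar\rho_x\tilde u,\\
&\rho\dot{\tilde u}-\lambda\tilde u_{xx}
=-\tilde P_x-\tilde\rho(\bar u_t+\bar u\bar u_x)-\rho\tilde u\bar u_x,\\
&\rho\dot{\tilde\w}=\tilde\bb_x+\tilde{\mathbf f}
-(\tilde\rho/\bar\rho)(\bar\bb_x+\bar{\mathbf f})-\rho\tilde u\bar\w_x,\\
&\tilde\bb_t-\nu\tilde\bb_{xx}=(\tilde\w-u\tilde\bb-\tilde u\bar\bb)_x,\\
&\rho\dot{\tilde\theta}-(\kappa\tilde\theta_x)_x
=(\tilde\kappa\bar\theta_x)_x+\tilde S
-\tilde\rho(\bar\theta_t+\bar u\bar\theta_x)-\rho\tilde u\bar\theta_x,
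\end{align*}
where
$\tilde S=\lambda(u_x+\bar u_x)\tilde u_x+\nu(\bb_x+\bar\bb_x)\cdot\tilde\bb_x
+\tilde g-p\tilde u_x-\tilde p\bar u_x$. Set
\begin{gather*}
H=\int\big[\tilde\rho^2+|\tilde\bb|^2
+\rho(\tilde u^2+|\tilde\w|^2+\tilde\theta^2)\big],\qquad
N=\|(\tilde u_x,\tilde\bb_x,\tilde\theta_x)\|,\\
a=1+\|(u_x,\bb_x,\bar u_x,\bar\bb_x,\bar\theta_x)\|_\infty
+\|(\bar u_t,\bar\theta_t)\|,\qquad
e=\|(\mathbf f,\bar{\mathbf f},g,\bar g)\| .
\end{gather*}
Then $\int_0^Ta^2\,dt\le C$ by Section 2.1, and
$\int_0^Te^2\,dt\le C(\sqrt\mu+\sqrt{\bar\mu})$ by \eqref{small}.
Both solutions take values in a compact set on which $P,p,\kappa$ are
Lipschitz, and $|\tilde u|\le\sqrt\omega\|\tilde u_x\|$. Therefore
\begin{gather*}
\|(\tilde P,\tilde p,\tilde\kappa)\|\le C\sqrt H,\qquad
\|(\tilde u,\tilde\theta)\|_\infty\le C(\sqrt H+N),\qquad
\|\tilde S\|\le Ca(\sqrt H+N)+Ce,\\
\|\tilde u\bar\w_x\|\le\|\tilde u_x\|\,\|\sqrt\omega\,\bar\w_x\|\le CN .
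\end{gather*}
Test the five equations with $\tilde\rho,\tilde u,\tilde\w,\tilde\bb,
\tilde\theta$. Integrate by parts in the second, fourth and fifth, where no
boundary terms arise. The transport term in the first equation contributes
$\frac12\int u_x\tilde\rho^2$. In the terms containing $\bar\rho_x$, $\bar u_t$
or $\bar\theta_t$, estimate $\tilde u$ or $\tilde\theta$ in $L^\infty$. By the
bounds just listed,
\[
H'+cN^2\le Ca\sqrt H(\sqrt H+N)+Ce\sqrt H\le\frac c2N^2+Ca^2H+Ce^2 .
\]
As $H(0)=0$, Gronwall's inequality completes the proof.
\end{proof}

By Lemma \ref{stab}, as $\mu\to0$ the family $U$ is Cauchy in
$C([0,T];L^2)$, and $(u_x,\bb_x,\theta_x)$ is Cauchy in $L^2(Q_T)$. Call the
limit $\bar U$. The bounds \eqref{est} give all the weak convergences in
(ii), and $\bar U$ inherits the uniform bounds and the first line of
\eqref{ibc}. By Lemma \ref{key},
\begin{equation}\label{inner}
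\sup_t\|\w_x\|^2_{L^2(\Omega_\delta)}\le C\big(1+\sqrt\mu/\delta^2\big).
\end{equation}
Letting $\mu\to0$ and then $\delta\to0$ gives $\bar\w_x\in L^\infty_tL^2$.
Since $\nu\bar\bb_x+\bar\w\in L^2_tH^1$, also $\bar\bb_{xx}\in L^2(Q_T)$.
Hence $\bar U\in\mathbb F$.

The inequality $\|f\|_\infty^2\le C\|f\|\|f\|_{H^1}$ gives the strong
convergences. Applied to $f(t)-f(s)$, it shows that $(\rho,u,\bb,\theta)$ is
bounded in $C^{1/4}(\overline Q_T)$. Applied to $f-\bar f$, it shows that these
functions converge uniformly. So they converge in $C^\alpha$ for
$\alpha<1/4$. The same argument applies to $\w$ on $\Omega_\delta$. The
inequality also gives $L^\infty_tL^2\cap L^2_tH^1\subset L^6(Q_T)$. Thus
$u_x$, $\theta_x$, $\G$ and $\bb_x=(\G-\w)/\nu$ are bounded in $L^6(Q_T)$.
Interpolation yields the convergence in $L^s$, and that of the bounded family
$\w$ in $L^r$.

Finally, by \eqref{small}, both $\mu\w_{xx}$ and $\mu|\w_x|^2$ tend to zero in
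$L^2(Q_T)$. In particular $\sqrt\mu\|\w_x\|_{L^4(Q_T)}\to0$. All other terms of
\eqref{mhd} converge in distributions, by the strong convergences above. So
$\bar U$ solves the limit system, and by its regularity it does so almost
everywhere. \qed

\subsection{Proof of Theorem \ref{main}(iii)}

The estimate is Lemma \ref{stab} with $\bar\mu=0$. It shows that every
solution in $\mathbb F$ is the limit of $U$, which gives uniqueness. \qed

\begin{remark}
The rate is sharp whenever a boundary layer is present. Suppose that
$\bar\w(0,t)\ne\w^-(t)$ for some $t$. At that time
$|\w^--\bar\w(0)|^2\le\|\tilde\w\|^2+2\|\tilde\w\|\|\tilde\w_x\|
\le C\mu^{-1/4}\|\tilde\w\|$, so $\|\tilde\w\|\ge c\mu^{1/4}$. The same holds at
$x=1$.
\end{remark}

\section{Proof of Theorem \ref{layer}}

(i) For $\delta\le1/4$, Theorem \ref{main} and \eqref{inner} give
\[
\|\tilde\w\|^2_{L^\infty(\Omega_\delta)}
\le2\|\tilde\w\|^2+2\|\tilde\w\|\|\tilde\w_x\|_{L^2(\Omega_\delta)}
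\le C\big(\mu^{1/4}+\sqrt\mu/\delta\big),
\]
uniformly in time. This tends to zero for $\delta=\delta(\mu)$, and the other
unknowns converge uniformly on $\overline Q_T$. On the other hand, $\tilde\w$
is continuous on $\overline Q_T$, and its boundary values are independent of
$\mu$ and not identically zero. This proves (i).

(ii) When $\w_0=\bb_0=0$, the limit problem is invariant under
$(\bar\w,\bar\bb)\mapsto-(\bar\w,\bar\bb)$. By uniqueness,
$\bar\w=\bar\bb=0$. With $\eps=\sqrt\mu$ as before, Theorem \ref{main}(iii),
\eqref{small} and the equation for $\w$ give
\[
\sup_t\|(\w,\bb)\|^2+\iint\big(|\bb_x|^2+|\dot\w|^2+u_x^2|\bb|^2\big)\le C\eps .
\]
Integrating \eqref{bid} and applying Gronwall's inequality, we obtain
$\iint|\dot\bb|^2\le C\eps$. Hence
\begin{equation}\label{Gsmall}
\int_0^T\|\G\|_{H^1}^2\,dt\le C\eps .
\end{equation}
Now take the weight $1/\psi=\eps+\eps^{n-1}\zeta^{-n}$. It satisfies
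\eqref{props}, with constants depending on $n$, so \eqref{Z} holds. Since
$\psi\le1/\eps$ and $\nu\bb_x=\G-\w$,
\[
\int\psi|\G_x|^2+\|\sqrt\psi\,\bb_x\|_\infty^2
\le C\eps^{-1}\|\G\|_{H^1}^2+C\|\sqrt\psi\,\w\|_\infty^2 .
\]
At each time choose $z\in[1/4,3/4]$ with $|\w(z)|^2\le2\|\w\|^2\le C\eps$.
Between any point $x$ and $z$ we have $\omega\ge\omega(x)/2$, and so
$\psi\ge2^{-n}\psi(x)$. Therefore
\[
\psi(x)|\w(x)|^2\le2\psi(x)|\w(z)|^2+2\psi(x)\Big|\int_z^x|\w_x|^2\Big|
\le C+2^{n+1}Z .
\]
Since $Z(0)=0$, \eqref{Z}, \eqref{Gsmall} and Gronwall's inequality give
$Z\le C_n$. On $\Omega_\delta$ we have $1/\psi\le\eps+\eps^{n-1}\delta^{-n}$,
and (ii) follows. \qed

\end{document}
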